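# Paths of every length in realization graphs of degree sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lengths of all paths between any two vertices of the realization graph of a graphical degree sequence. Suppose the graph has $N$ vertices and the two are at distance $\delta$. In the bipartite case every length from $\delta$ to $N-1$ of the right parity occurs. Otherwise every length from $\delta$ to $N-1$ occurs, with the possible exception of $\delta+1$, and we characterize the pairs at which that length is missing. This strengthens Baggett's theorem that realization graphs are maximally Hamiltonian. It also answers his question on cycles: non-bipartite realization graphs are pancyclic, and bipartite ones are bipancyclic.

## 1. Introduction

The labeled graphs with degree sequence $d$ are the vertices of the **realization graph** $\mathcal G(d)$, two being adjacent when they differ by a 2-switch. This graph is connected [8]. Its Hamiltonicity was asked about by Brualdi [6] for zero-one matrices and by Barrus [5] and Mütze [11] in general, and was settled in 2026. Baggett and Yan [4] treated matrices, and Hladík and Fink [9] found a Hamilton path from every vertex of $\mathcal G(d)$. Baggett [3] proved that $\mathcal G(d)$ is **maximally Hamiltonian**: Hamilton-laceable if bipartite, and Hamilton-connected if not.

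These theorems concern spanning paths only. Baggett asked whether cycles of all intermediate lengths exist too, and reported a census without counterexample [3, Section 12.2]. One could hope for more, namely that a non-bipartite $\mathcal G(d)$ is **panconnected**, with any two vertices joined by paths of every length from their distance up to a Hamilton path. That is false. We show that it fails at one length at most, and we determine when.

A vertex **distinguishes** two others if it is adjacent to exactly one of them. A vertex set $Z$ of a graph $G$ is **rigid** in either of two cases.

1. $Z$ induces a 5-cycle, and no vertex outside $Z$ distinguishes two vertices of $Z$.
2. $Z$ is the disjoint union of two **sides**, a clique $K$ and an independent set $I$ with $|K|=|I|\ge2$. Either the edges or the non-edges between $K$ and $I$ form a perfect matching, and no vertex outside $Z$ distinguishes two vertices of the same side.

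A pair of realizations $(G,H)$ is **rigid** if every member of $E(G)\triangle E(H)$ lies inside some rigid set of $G$.

**Theorem 1.1.** *Let $d$ have $N$ realizations, and let $G\ne H$ be two of them, at distance $\delta$ in $\mathcal G(d)$. The lengths of the $G$–$H$ paths in $\mathcal G(d)$ are exactly:*

*(a) the integers in $[\delta,N-1]$ congruent to $\delta$ modulo two, if $\mathcal G(d)$ is bipartite;*

*(b) the integers in $[\delta,N-1]$ other than $\delta+1$, if $\mathcal G(d)$ is not bipartite and $(G,H)$ is rigid;*

*(c) all integers in $[\delta,N-1]$, otherwise.*

Case (b) does occur. Take $d=(2^8)$, let $G$ be the disjoint union of a triangle and a 5-cycle, and obtain $H$ by a switch inside the 5-cycle.

### 1.1 What this paper builds on

As in [3] and [9], we sort the realizations by the neighborhood of one vertex and lift paths from the resulting quotient. Two structural results of [3] are quoted, as **C4** and **C5**. Its main theorem is not used, and our induction reproves it. Lemma 5.1 extends its Theorems 9.1 and 9.2, and the first case of Lemma 4.2 is modeled on its Section 6.3.

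Our treatment of geodesics adapts the proof of the distance formula by Erdős, Király and Miklós [7]; see also Will [14]. The description of vertices at distance two in Lemma 3.2(b) appears in Schvöllner [12]. The graphs induced by rigid sets are the nets, net-complements and 5-cycles of Barrus's classification [5].

Intermediate lengths were known for some special realization graphs. Johnson graphs are panconnected [10], and Alspach and Liu [1] treat base graphs of simple matroids. Bipancyclicity of Cayley graphs generated by transpositions is settled in [13].

### 1.2 The plan of the proof

**How the lengths are found.** Long paths come from Hamilton paths in a growing sequence of subfamilies of the quotient. The fiber added last can be left at any vertex, so it can contribute any number of vertices. Short paths come from moving one endpoint down the quotient and recursing. Each move costs one edge and increases the distance by at most one, so no two consecutive lengths are missed. In the bipartite case that is enough. Otherwise a triangle at one endpoint fills the gaps.

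**Section by section.** Section 3 describes the fibers, and Section 4 chooses the vertex at which to cut. Sections 5 and 6 build the long and the short paths, and Section 7 closes the induction. Section 8 decides the length $\delta+1$ by a separate argument. No step relies on computation.

## 2. Conventions

Throughout, $d$ is a graphical degree function on a **ground** $V$ of size $n$, and $\Gamma=\mathcal G(d)$ has $N$ vertices. We identify a realization with its edge set. A **switch** toggles the four pairs of a 4-cycle that alternates between edges and non-edges, and the four vertices form its **support**. Two realizations are adjacent exactly when they differ in four pairs. Complementing all realizations gives an isomorphic realization graph. The length of a path is its number of edges, and a **geodesic** is a shortest path. We write $S+x$ and $S-x$ for adding and removing an element.

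**Knots.** In a graph $X$, let $W_X(x,y)$ be the set of vertices other than $y$ that are adjacent to $x$ and not to $y$. A **knot** is a set of four vertices inducing $2K_2$ or $C_4$, or a set $\{x,y,r,s,t\}$ of five vertices with $r\in W_X(x,y)$ and $s,t\in W_X(y,x)$. A knot puts $X$ on a triangle of its realization graph. For four vertices, use the two switches on them. For five, let $x$ and $y$ trade $r$ for $s$, or $r$ for $t$. Knots and rigid sets are preserved by complementation.

**Shifted families.** A **decrement** of a $k$-set $S$ of positive integers is a set $S-p+q$ with $p\in S$, $q\notin S$ and $q<p$. Decrements generate a partial order, and $\downarrow\! S$ denotes the family of sets at or below $S$. A nonempty family $U$ closed under decrements is **shifted**. In its **Johnson graph** $J(U)$, two sets are adjacent when one is a decrement of the other. Put $m_1=[k]$ and $m_2=[k-1]\cup\{k+1\}$. A **Y-family** is a family
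$$\{[k-1]+a: k\le a\le r\}\ \cup\ \{[k+1]-i: s\le i\le k+1\}$$
with $r\ge k+2$ and $1\le s\le k-1$. Its Johnson graph is not complete.

**Pivots.** Given a **pivot** $v\in V$, order $V-v$ by non-increasing degree, breaking ties by label, and identify it with $[n-1]$. Let $F_v$ be the family of neighborhoods that $v$ has in realizations of $d$.

### 2.1 The results we quote

**C1** [5, Theorem 9 and the remarks preceding it]. *If some realization has no knot, then $\Gamma$ is bipartite. A bipartite $\Gamma$ is a Cartesian product of transposition graphs and at most one $K_{6,6}-6K_2$, so its order is $1$ or even. A five-vertex knot containing no four-vertex knot induces the tree with degrees $(3,2,1,1,1)$ or its complement.*

In particular, every vertex of a non-bipartite realization graph lies on a triangle.

**C2** [5, Theorem 6; 3, Theorem 4.2]. *Suppose $V$ is partitioned into $K,I,R$ so that, in some realization $X$, $K$ is a clique, $I$ is independent, and each vertex of $R$ is adjacent to all of $K$ and none of $I$. Then $Y\mapsto(Y[K\cup I],Y[R])$ is an isomorphism from $\Gamma$ to the Cartesian product of the realization graphs containing $X[K\cup I]$ and $X[R]$.*

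**C3** [7, Theorems 3.4 and 3.6]. *For realizations $X,Y$, let $\gamma$ be the largest number of closed trails, alternating between $X$ and $Y$, into which $X\triangle Y$ can be partitioned. Then $\operatorname{dist}(X,Y)=|X\triangle Y|/2-\gamma$. In such a largest partition, a trail of length $2t$ visits at least $2t/3+2$ vertices exactly once.*

**C4** [3, Theorem 7.7; also 9]. *If $U$ is shifted and $A\ne B$ are in $U$, then $J(U)$ has a Hamilton $A$–$B$ path, unless $U$ is a Y-family and $\{A,B\}=\{m_1,m_2\}$.*

**C5** [3, Theorem 8.3 and Corollary 8.4]. *Let $F_v$ be a Y-family and $k=d(v)$. The vertices of degree $k$ are exactly $v$ and the $k$th and $(k+1)$st vertices of $V-v$. Every $u$ for which $F_u$ is a Y-family is one of these three.*

### 2.2 The inductive property

Call a realization graph of order $\beta$ **full** if it is maximally Hamiltonian and any two distinct vertices $x,y$ are joined by paths of all lengths $\ell$ with $\operatorname{dist}(x,y)+2\le\ell\le\beta-1$. In the bipartite case we require this only for $\ell\equiv\operatorname{dist}(x,y)\pmod 2$.

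**Lemma 2.1.** *Let $\Phi$ be a full realization graph of order $\beta$.*

*(a) Every vertex $x$ starts a Hamilton path. The set of possible last vertices of such a path meets every edge, and has at least two members if $\beta\ge3$.*

*(b) If $x\ne y$ and $\operatorname{dist}(x,y)-1\le\ell\le\beta-2$, there is an $x$–$y$ path of length $\ell$ or $\ell+1$.*

*(c) If the edge $xy$ lies on a triangle, there are $x$–$y$ paths of all lengths $1,\dots,\beta-1$.*

*(d) If $xy$ is an edge and $\beta\ge3$, there is an $x$–$y$ path with $\beta-2$ vertices when $\Phi$ is bipartite, and one with $\beta-1$ vertices when it is not.*

*Proof.* A Hamilton-laceable graph with more than one vertex has equal color classes, which gives (a). Parts (b) and (c) follow from the definition. So does (d), except for non-bipartite $\Phi$ with $\beta=4$. There Hamilton-connectedness forces $\Phi=K_4$. ∎

## 3. The fibers and the geodesics

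Fix a pivot $v$, and put $F=F_v$ and $k=d(v)$. The **fiber** $\Phi_S$ is the subgraph of $\Gamma$ induced by the realizations in which $v$ has neighborhood $S$. Deleting $v$ identifies it with a realization graph on $V-v$. For $U\subseteq F$, let $\Omega(U)$ be the subgraph induced by the fibers over $U$, and let $\omega(U)$ be its order.

### 3.1 Crossing between fibers

**Lemma 3.1.** *Let $X\in\Phi_S$ and $T=S-p+q$, where $p\in S$, $q\notin S+v$ and $d(q)\ge d(p)$.*

*(a) $X$ has at least $d(q)-d(p)+1$ neighbors in $\Phi_T$, and they are pairwise adjacent.*

*(b) If it has only one, $X'$, then the relabeling $\tau=(p\,q)$ is an isomorphism $\Phi_S\to\Phi_T$ and $X'=\tau X$.*

*(c) In that case every neighbor $Y$ of $X$ in $\Phi_S$ has a neighbor in $\Phi_T$ adjacent to $X'$.*

*Proof.* The neighbors in question are the graphs $X^c=X\triangle\{vp,vq,cp,cq\}$ with $c\in W_X(q,p)$. Any two differ in four pairs. We have
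$$|W_X(q,p)|-|W_X(p,q)|=d(q)-d(p),\qquad v\in W_X(p,q),$$
which proves (a). If $W_X(q,p)=\{c\}$, then $d(p)=d(q)$ and $W_X(p,q)=\{v\}$, which proves (b).

For (c), if $Y$ also has only one neighbor in $\Phi_T$, it is $\tau Y$, which is adjacent to $\tau X$. Otherwise $|W_Y(q,p)|\ge2$. A switch changes the adjacency to $\{p,q\}$ of at most two other vertices, so $W_Y(q,p)$ cannot be disjoint from $\{c\}$. Hence $Y^c$ is defined, and $X^c\triangle Y^c=X\triangle Y$. ∎

By (a), $F$ is shifted. Also $\Omega(U)$ is connected for every shifted $U\subseteq F$, because each of its vertices can be moved down into the connected fiber $\Phi_{m_1}$.

### 3.2 Geodesics stay in a box

For $A,B\in F$ define the **box**
$$[A,B]=\{S\in F: A\cap B\subseteq S\subseteq A\cup B\}.$$
If $S\in[A,B]$, then $[A,S]$ and $[S,B]$ are contained in $[A,B]$.

**Lemma 3.2.** *Let $X\in\Phi_A$ and $Y\in\Phi_B$.*

*(a) Some $X$–$Y$ geodesic of $\Gamma$ lies in $\Omega([A,B])$.*

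*(b) If $\operatorname{dist}(X,Y)=2$, then $X$ and $Y$ have two common neighbors in $\Omega([A,B])$.*

*Proof.* (a) We treat the trails of a largest partition one after another. By **C3**, it suffices to prove the following claim: if $X\triangle Y$ is an alternating closed trail of length $2t$, then some $X$–$Y$ walk of length at most $t-1$ toggles no pair at $v$ outside $X\triangle Y$.

We induct on $t$, the case $t=2$ being one switch. If $X\triangle Y$ splits into several alternating closed trails, apply induction to each. So suppose $t\ge3$ and it does not split. Then no vertex occurs at two positions an even distance apart, so none occurs three times. By **C3**, at least four vertices occur only once.

Choose such a vertex $p\ne v$, and if $t=3$ choose it not opposite an occurrence of $v$. In at least one direction the trail then begins $p,q,r,s$ with $s\ne v$, since otherwise $v$ would occur at two positions six apart. These four vertices are distinct. Also $ps\notin X\triangle Y$, because $p$ occurs once and $s$ cannot equal the vertex preceding $p$, which is four positions away.

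Name $X$ and $Y$ so that $pq,rs\in X$ and $qr\in Y$. The cycle $pqrs$ is a switch in $X$ if $ps\notin X$, and in $Y$ if $ps\in X$. Perform it. The new difference is the alternating closed trail in which $ps$ replaces $pq,qr,rs$. As $v\notin\{p,s\}$, induction proves the claim.

(b) Take two switches leading from $X$ to $Y$. If they share no pair, they can be performed in either order, and both midpoints lie over the box. Otherwise they share exactly one pair, and $X\triangle Y$ is a 6-cycle or two triangles with a common vertex.

In the 6-cycle, each of the three long diagonals can serve as $ps$ in the step above. In the two triangles, each of the four pairs joining non-central vertices of different triangles can serve. At least two of these choices avoid $v$. Each gives a common neighbor over the box, and outside $X\triangle Y$ that neighbor differs from $X$ in $ps$ alone. So the two neighbors are distinct. ∎

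Taking $A=B$ in (a) shows that distances in a fiber agree with distances in $\Gamma$.

## 4. Choosing the pivot

Fix $G\ne H$, and let $D$ be the set of vertices $v$ with $N_G(v)\ne N_H(v)$, so $|D|\ge4$. Call $v\in D$ **exceptional** if $F_v$ is a Y-family and $\{N_G(v),N_H(v)\}=\{m_1,m_2\}$. Call it **flexible** if $G-v$ or $H-v$ has a knot. By **C1**, this says that the fiber containing $G$ or the fiber containing $H$ is non-bipartite. We want a pivot that is flexible and not exceptional.

### 4.1 Avoiding the exception

**Lemma 4.1.** *If $v$ is exceptional, then $\Gamma$ is not bipartite. If $v$ is also flexible, then some flexible vertex is not exceptional.*

*Proof.* By **C5**, the vertices of degree $k=d(v)$ form a set $M=\{v,a,b\}$, and those of larger degree form a set $K$ of size $k-1$. Name $a,b$ so that $N_G(v)=K+a$ and $N_H(v)=K+b$. The vertices of $M$ are interchangeable by relabeling. So the neighborhood of any $u\in M$, in any realization, is either $K$ plus one vertex or $(K-z)\cup(M-u)$ for some $z\in K$.

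If $ab\notin G$, then $N_G(a)=K+v$ and $N_G(b)=K+z$ for some $z\notin M$. The set $M+z$ induces $2K_2$, and we put $u=a$. If $ab\in G$, then $N_G(a)=K-z+v+b$ for some $z\in K$, and $N_G(b)=K+a$. The set $M+z$ induces $C_4$, and we put $u=b$. In both cases $M+z$ is a knot, so $\Gamma$ is not bipartite. Moreover no vertex distinguishes $u$ and $v$ in $G$, so $G-u\cong G-v$.

Suppose $v$ is flexible. Any vertex of $D$ outside $M+z$ is flexible, and is not exceptional by **C5**. So assume $D=M+z$. Comparing degrees in $G[D]$ and $H[D]$ gives $N_H(a)=K+z$ in the first case and $N_H(b)=K-z+v+a$ in the second. Thus $N_H(u)$ is not $K$ plus a vertex of $M$, and $u$ is not exceptional.

Since $d(a)=d(b)$, the graphs $G-v$ and $H-v$ have the same degrees up to relabeling. By **C1** both have knots. Hence $G-u$ has one, and $u$ is flexible. ∎

### 4.2 When no vertex is flexible

**Lemma 4.2.** *Suppose $\Gamma$ is not bipartite and no vertex of $D$ is flexible. Then $\Gamma\cong\Gamma_0\,\square\,\Gamma_1\,\square\,\Gamma_2$, where $\Gamma_0$ is $K_3$, $K_{1,3,3}$ or $K_{2,2,2}$, and each of $\Gamma_1,\Gamma_2$ is $K_1$ or a realization graph on a smaller ground. Moreover $GH$ is an edge in a copy of $\Gamma_0$.*

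*Proof.* The hypothesis says that every knot of $G$ or of $H$ contains $D$. Each exclusion below exhibits a knot that does not.

**Case 1. $G$ or $H$ has a four-vertex knot.** That knot is $D$. After complementing, $G[D]$ and $H[D]$ are distinct perfect matchings, so $G$ and $H$ are adjacent.

Any two vertices $x,y\in D$ are non-adjacent in $G$ or in $H$. In that graph the other two vertices of $D$ distinguish them in opposite directions. So at most one vertex outside $D$ distinguishes $x$ and $y$, since two would form a knot with $x$, $y$ and one more vertex of $D$. Call a vertex outside $D$ *mixed* if it is adjacent to some but not all of $D$. Any two mixed vertices distinguish a common pair, so there is at most one, say $w$.

Let $Z_0$ and $Z_2$ be the sets of outside vertices adjacent to none and to all of $D$, respectively. Then $Z_0$ is independent, since an edge in it would induce $2K_2$ with an edge of $G[D]$. Likewise $Z_2$ is a clique, since a non-edge in it would induce $C_4$ with a non-edge of $G[D]$.

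Suppose $w$ exists. It has a neighbor on each edge of $G[D]$, or else it induces $2K_2$ with three vertices of $D$. It is adjacent to every $u\in Z_2$, or else $u$, $w$ and two such neighbors induce $C_4$. Finally, suppose it is adjacent to some $u\in Z_0$. Take an edge $xx'$ of $G[D]$ with $wx'\notin G$, and a neighbor $y$ of $w$ on the other edge. Then $x'\in W_G(x,w)$ and $u,y\in W_G(w,x)$, a forbidden knot.

So **C2** applies with $K=Z_2$, $I=Z_0$ and $R=D$ or $D+w$. The degrees of $G[R]$ are $(1,1,1,1)$, $(2,2,2,1,1)$ or $(3,2,2,2,1)$. The corresponding realization graphs are $K_3$, $K_{1,3,3}$ and $K_{2,2,2}$ [3, Sections 5.1 and 12.2].

**Case 2. Neither has a four-vertex knot.** By **C1**, $G$ has a five-vertex knot $Z\supseteq D$, and after complementing it induces the tree with degrees $(3,2,1,1,1)$. These degrees have three realizations, pairwise adjacent. So we may write
$$G[Z]=\{ab,bc,ca',bw\},\qquad H[Z]=\{a'b,bc,ca,bw\},\qquad D=\{a,b,c,a'\}.$$

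Let $u\notin Z$. If $u$ distinguishes $b,c$ or $w,a'$, then $\{b,c,w,a',u\}$ is a knot of $G$. If it distinguishes $w,a$, then $\{b,c,w,a,u\}$ is a knot of $H$. If its neighbors in $Z$ are $a,a',w$, then $\{u,a,b,w\}$ induces $C_4$ in $G$. So its neighborhood in $Z$ is $\varnothing$, $\{b,c\}$ or $Z$. Call the three classes $Z_0,Z_1,Z_2$.

As in Case 1, $Z_0$ is independent and $Z_2$ is a clique. Let $u\in Z_1$. A neighbor $u'\in Z_0$ would give the knot $\{u,b,u',a,w\}$ in $G$, and a non-neighbor $u'\in Z_2$ would give the knot $\{c,u',u,a,w\}$. So we may apply **C2** to $(Z_2,Z_0,Z\cup Z_1)$, and again to $(\{b,c\},\{a,a',w\},Z_1)$. This gives the product, with $\Gamma_0=K_3$. ∎

## 5. The long paths

In this section and the next, a pivot is fixed and **every fiber is assumed to be full**.

### 5.1 Lifting a path of the quotient

**Lemma 5.1.** *Let $S_0,\dots,S_r$ be a path in $J(F)$ with $r\ge1$, and let $X\in\Phi_{S_0}$ and $Y\in\Phi_{S_r}$. Choose integers $1\le n_i\le|\Phi_{S_i}|$, with $n_i=|\Phi_{S_i}|$ unless $i<r$ and $S_{i+1}$ is a decrement of $S_i$. Then these fibers contain an $X$–$Y$ path with $\sum n_i$ or $\sum n_i-1$ vertices. If $\Phi_{S_r}$ is not bipartite, they contain one with exactly $\sum n_i$.*

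*Proof.* Say the step to $S_{i+1}=S_i-p+q$ *falls* if $d(q)\ge d(p)$, and *rises* otherwise. A decrement falls. Start at $X$, and suppose we have entered $\Phi_{S_i}$ at $x$, where $i<r$.

If the next step falls, follow the first $n_i$ vertices of a Hamilton path from $x$, and cross by Lemma 3.1(a). If it rises, then by Lemma 3.1(a) any chosen $z\in\Phi_{S_{i+1}}$ has two adjacent neighbors in $\Phi_{S_i}$. By Lemma 2.1(a), a Hamilton path from $x$ ends at one of them. Follow it and cross to $z$.

We thus enter the last fiber $\Phi$, of order $\beta$, at some vertex $z$. If $z\ne Y$, Lemma 2.1(b) completes the path using $\beta$ or $\beta-1$ vertices of $\Phi$, and all $\beta$ can be used if $\Phi$ is not bipartite. If $z=Y$ and $\beta\le2$, we stop there.

It remains to treat $z=Y$ with $\beta\ge3$. After a rising step we could have chosen another $z$. So the last step falls, from a vertex $y$, and we may assume $Y$ is the only neighbor of $y$ in $\Phi$. By Lemma 3.1(b), the previous fiber has order $\beta$, and $Y=\tau y$.

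If $n_{r-1}=\beta$, use instead a Hamilton path of that fiber ending at some $y'\ne y$. Then $y'$ has a neighbor in $\Phi$ other than $Y$, because a sole neighbor would be $\tau y'\ne\tau y$. Continue as above.

If $n_{r-1}<\beta$, go one vertex further along the Hamilton path, and cross by Lemma 3.1(c) to a neighbor of $Y$ in $\Phi$. Finish by Lemma 2.1(d). We gain one vertex, and then omit one if $\Phi$ is not bipartite and two if it is. ∎

### 5.2 Adding one fiber at a time

A triple $(U,A,B)$, with $U\subseteq F$ shifted and $A,B\in U$, is **admissible** if either $U=\{m_1\}$, or $A\ne B$ and the triple is not the exception in **C4**. Given $A$ and $B$, we always write $U_0={\downarrow}A\cup{\downarrow}B$.

**Lemma 5.2.** *Let $(U,A,B)$ be admissible with $A\ne B$, and let $G\in\Phi_A$, $H\in\Phi_B$ and $\ell\le\omega(U)-1$. Suppose either that $\ell\ge\omega(U_0)-1$, or that $B$ is maximal in $U_0$ and $\ell\ge\omega(U_0-B)$. Then $\Omega(U)$ contains a $G$–$H$ path of length $\ell$ or $\ell-1$. If $\Phi_A$ is not bipartite, it contains one of length $\ell$.*

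*Proof.* We apply Lemma 5.1 to paths directed from $B$ to $A$. The triple $(U_0,A,B)$ is never the exception in **C4**, since $\{m_1,m_2\}$ is not a Y-family. A Hamilton path of $J(U_0)$ therefore handles $\ell=\omega(U_0)-1$. If $B$ is maximal, the first step of this path is a decrement. Varying $n_0$ then handles $\omega(U_0-B)\le\ell\le\omega(U_0)-1$.

For larger $\ell$ we find families $U_0\subset U_1\subset\dots\subset U_s=U$, with $U_i=U_{i-1}+T_i$, such that $J(U_i)$ has a Hamilton $B$–$A$ path on which $T_i$ is followed by one of its decrements. Varying the number of vertices taken from $\Phi_{T_i}$ then handles $\omega(U_{i-1})\le\ell\le\omega(U_i)-1$.

Add at each stage a minimal set of $U$ not yet present. Then $U_i$ is shifted and $T_i$ is maximal in it, so any Hamilton $B$–$A$ path will do. **C4** supplies one, except possibly when $\{A,B\}=\{m_1,m_2\}$ and $U$ contains a Y-family.

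In that case write $ij$ for $[k-2]\cup\{k-2+i,k-2+j\}$. Then $m_1=12$, $m_2=13$, and $U$ contains $14$ and $23$. A $k$-set that is not at or above $24$ either contains $[k-1]$ or lies in $[k+1]$. As $U$ is not a Y-family, it follows that $24\in U$. We begin the sequence with the following paths, in which $T_i$ is bold.

| | $U_1$ | $U_2$ | $U_3$ |
|---|---|---|---|
| $B=13$ | 13, **14**, 12 | 13, 14, **24**, 12 | 13, 14, 24, **23**, 12 |
| $B=12$ | 12, **23**, 13 | 12, **24**, 23, 13 | 12, 23, 24, **14**, 13 |

Now $U_3={\downarrow}24$ is shifted, and we continue as before. All later families contain $24$, so none is a Y-family. ∎

## 6. The short paths

### 6.1 Lowering one endpoint

For $A\ne B$, the **upper** set is the one containing the largest element of $A\triangle B$. It is not below the other, so it is maximal in $U_0$. The next lemma lowers the upper set in such a way that the rest of the construction never returns to it.

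**Lemma 6.1.** *Let $A\ne B$ be in $F$, and write $\{A,B\}=\{C,E\}$ with $C$ upper. There is a decrement $C'$ of $C$ such that $(U_0-C,C',E)$ is admissible and*
$$[C',E]\subseteq (U_0\cup[A,B])-C .$$

*Proof.* The family $U_0-C$ is shifted, and contains $E$ and every decrement of $C$. Let $p=\max(A\triangle B)$.

If $|A\triangle B|\ge4$, take $C'=C-p+q$ with $q\in E\setminus C$. Then $C'\ne E$. There are at least two choices of $q$, so we can arrange $\{C',E\}\ne\{m_1,m_2\}$. The new box lies in $[A,B]$, and it omits $C$ because $p\notin C'\cup E$.

Otherwise $C=R+p$ and $E=R+q$ with $q<p$. If some $q'<p$ is not in $E$, take $C'=R+q'$. Failing that, if some $r\in R$ exceeds $q$, take $C'=C-r+q$. In both cases $C'$ is adjacent to $E$, so $[C',E]=\{C',E\}$. If this pair is $\{m_1,m_2\}$, then $C$, being adjacent to both, contains $[k-1]$ or lies in $[k+1]$. The Johnson graph of $U_0={\downarrow}C$ is then complete, so $U_0-C$ is not a Y-family.

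If neither $q'$ nor $r$ exists, then $E=[p-1]$ and $q=\max E$. Thus $E=m_1$ and $C=m_2$. Take $C'=m_1$, and note that $U_0-C=\{m_1\}$. ∎

### 6.2 No two consecutive lengths are missed

**Theorem 6.2.** *Let $(U,A,B)$ be admissible, and let $G\in\Phi_A$ and $H\in\Phi_B$ be distinct, at distance $\delta$. If $\delta-1\le\ell\le\omega(U)-2$, then $\Omega(U\cup[A,B])$ contains a $G$–$H$ path of length $\ell$ or $\ell+1$.*

*Proof.* We induct on $|U|$. The case $U=\{m_1\}$ is Lemma 2.1(b). Otherwise $A\ne B$, and by symmetry we may take $B$ to be upper. Lemma 3.2(a) handles $\ell\le\delta$, and Lemma 5.2 handles $\ell+1\ge\omega(U_0-B)$. So assume
$$\delta+1\le\ell\le\omega(U_0-B)-2,$$
and let $B'$ be the decrement given by Lemma 6.1.

Suppose $H$ has a neighbor $H'\ne G$ in $\Phi_{B'}$. Then $\operatorname{dist}(G,H')-1\le\delta\le\ell-1$. Induction, applied to $(U_0-B,A,B')$, gives a $G$–$H'$ path of length $\ell-1$ or $\ell$. By Lemma 6.1 it lies in $\Omega(U\cup[A,B])$ and avoids $\Phi_B$. Append $H$.

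Otherwise $G$ is the only neighbor of $H$ in $\Phi_{B'}$, so $B'=A$ and $U_0-B=\{A\}$. Here $2\le\ell\le|\Phi_A|-2$. By Lemma 3.1(b), $\Phi_B\cong\Phi_A$, so $H$ has a neighbor $H^+$ in $\Phi_B$. By Lemma 3.1(c), $H^+$ has a neighbor $G^+\in\Phi_A$ adjacent to $G$. Lemma 2.1(b) gives a $G$–$G^+$ path in $\Phi_A$ of length $\ell-2$ or $\ell-1$. Append $H^+$ and $H$. ∎

### 6.3 A triangle fills the gaps

Suppose now that $G$ lies on a triangle $GG_1G_2$ inside its fiber. For $H\ne G$ put
$$\theta(H)=1+\min\{\operatorname{dist}(G_1,H),\operatorname{dist}(G_2,H)\}.$$
Then $\operatorname{dist}(G,H)\le\theta(H)\le\operatorname{dist}(G,H)+2$, and $\theta$ changes by at most one along an edge.

**Theorem 6.3.** *Let $(U,A,B)$ be admissible, let $GG_1G_2$ be a triangle in $\Phi_A$, and let $H\in\Phi_B$ differ from $G$. If $\theta(H)\le\ell\le\omega(U)-1$, then $\Omega(U\cup[A,B])$ contains a $G$–$H$ path of length exactly $\ell$.*

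*Proof.* Write $\theta=\theta(H)$, and name $G_1,G_2$ so that $\operatorname{dist}(G_1,H)=\theta-1$. Take a $G_1$–$H$ geodesic in $\Omega([A,B])$. It can contain $G$ only as its second vertex. If it does, Lemma 3.2(b) replaces $G$ by another vertex over the box. The resulting geodesic also avoids $G_2$, which is no closer to $H$ than $G_1$ is. Prefixing $G$, or $G,G_2$, gives the lengths $\theta$ and $\theta+1$.

For $\ell\ge\theta+2$ we induct on $|U|$. If $U=\{m_1\}$, fullness of the non-bipartite graph $\Phi_A$ applies. So let $A\ne B$.

**Case 1. $B$ is upper.** By Lemma 5.2 we may assume $\ell\le\omega(U_0-B)-1$. Take $B'$ from Lemma 6.1. If $H$ has a neighbor $H'\ne G$ in $\Phi_{B'}$, then $\theta(H')\le\theta+1\le\ell-1$. Induction on $(U_0-B,A,B')$ gives a $G$–$H'$ path of length $\ell-1$ avoiding $\Phi_B$, and we append $H$.

Otherwise $U_0-B=\{A\}$ and $G$ is the only neighbor of $H$ in $\Phi_A$. Then $\theta=3$, so $\ell-2\ge3$. Choose $H^+$ and $G^+$ as in Theorem 6.2. Fullness gives a $G$–$G^+$ path of length $\ell-2$ in $\Phi_A$, and we append $H^+$ and $H$.

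**Case 2. $A$ is upper.** By Lemma 5.2 we may assume $\ell\le\omega(U_0)-2$. Take the decrement $A'$ from Lemma 6.1.

We claim that $G_i$, for some $i\in\{1,2\}$, has a neighbor $G'\ne H$ in $\Phi_{A'}$ with $\operatorname{dist}(G',H)\le\theta$. Any neighbor of $G_1$ in $\Phi_{A'}$ other than $H$ will do. If $H$ is the only one, Lemma 3.1(c) gives a neighbor of $G_2$ in $\Phi_{A'}$ adjacent to $H$. This proves the claim.

Put $\alpha=|\Phi_A|\ge3$ and
$$j=\min\{\ell-3,\ \omega(U_0-A)-2\}.$$
Then $\ell-\alpha\le j\le\ell-3$. Also $j\ge\operatorname{dist}(G',H)-1$, because $\ell-3\ge\theta-1$ and $\Omega(U_0-A)$ is connected. Theorem 6.2, applied to $(U_0-A,A',B)$, gives a $G'$–$H$ path of length $j'\in\{j,j+1\}$. By Lemma 6.1 it lies in $\Omega(U\cup[A,B])$ and avoids $\Phi_A$.

Since $1\le\ell-1-j'\le\alpha-1$, Lemma 2.1(c) gives a $G$–$G_i$ path of length $\ell-1-j'$ in $\Phi_A$. Join the two paths by the edge $G_iG'$. ∎

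## 7. The induction

**Theorem 7.1.** *Every realization graph is full.*

*Proof.* We induct on $n$. For $n\le3$ there is only one realization. In general, the fibers at every pivot are full by induction. Let $G\ne H$ be at distance $\delta$. For a pivot $v\in D$, write $A=N_G(v)$ and $B=N_H(v)$.

**$\Gamma$ is bipartite.** Take any $v\in D$. By Lemma 4.1 it is not exceptional, so $(F,A,B)$ is admissible. Let $\delta\le\ell\le N-1$ with $\ell\equiv\delta\pmod2$. Theorem 6.2 gives a path of length $\ell-1$ or $\ell$, and parity forces $\ell$. Since $N$ is even by **C1**, this includes a Hamilton path whenever $\delta$ is odd.

**Some vertex of $D$ is flexible.** By Lemma 4.1 we may choose it non-exceptional. Name $G,H$ so that $\Phi_A$ is not bipartite. Then $G$ lies on a triangle of $\Phi_A$. Theorem 6.3 with $U=F$ gives every length from $\delta+2$ to $N-1$, and Lemma 5.2 gives a Hamilton path.

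**The remaining case.** Here Lemma 4.2 applies. In each of $K_3$, $K_{1,3,3}$ and $K_{2,2,2}$, inspection shows that the ends of any edge are joined by paths with any number of vertices from $2$ to $|\Gamma_0|$. The graph $\Gamma_1\,\square\,\Gamma_2$ has a Hamilton path from every vertex, because both factors do. Use one to order the copies $L_1,L_2,\dots$ of $\Gamma_0$, with $G,H\in L_1$.

As $|\Gamma_0|\ge3$, any integer $m$ with $2\le m\le N$ is a sum $n_1+\dots+n_r$ with $r=\lceil m/|\Gamma_0|\rceil$ and $2\le n_i\le|\Gamma_0|$. Take a $G$–$H$ path with $n_1$ vertices in $L_1$. For $i=2,\dots,r$, replace an edge of the current path lying in $L_{i-1}$ by a detour with $n_i$ vertices in $L_i$, running between the copies of its two ends. The result is a $G$–$H$ path with $m$ vertices. ∎

## 8. The length $\delta+1$

Theorem 7.1 leaves one length undecided. This section decides it, and does not use Sections 3 to 7.

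### 8.1 Maximal rigid sets

A rigid set of order four induces a path. The two vertices of either side are distinguished by exactly the two vertices of the other side, one in each direction. Its switch is therefore the relabeling that exchanges the two vertices of a side.

Three more facts can be read from the definition. In a rigid set $Z$, any two vertices are distinguished by a third vertex of $Z$. The support of any switch inside $Z$ is rigid. These supports form a connected hypergraph covering $Z$.

**Lemma 8.1.** *The maximal rigid sets of a graph are pairwise disjoint.*

*Proof.* By the last two facts, it suffices to show that if a rigid set $Q$ of order four meets a rigid set $Z$ and $Q\not\subseteq Z$, then $Z\cup Q$ is rigid.

The set $Q\cap Z$ is not a side of $Q$, since no vertex of $Z$ would distinguish its two members. So some side $\{u,u'\}$ of $Q$ has $u\in Z$ and $u'\notin Z$. If $Z$ induced a 5-cycle, two of its vertices would distinguish $u,u'$ in the same direction. Hence $Z=K\cup I$, and after complementing we may take $u\in K$. Write $W(u,u')=\{y\}$ and $W(u',u)=\{y'\}$, so that $\{y,y'\}$ is the other side of $Q$. Exactly one of $uu'$ and $yy'$ is an edge.

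Suppose $u'$ has no neighbor in $K$. Then $K=\{u,y\}$. The neighbor of $u$ in $I$ must be adjacent to $u'$, so $u'$ is adjacent to both vertices of $I$, and $y'\in I$. Thus $Z\cup Q$ induces a 5-cycle. An outside vertex distinguishes none of the pairs $K$, $I$, $\{u,u'\}$, $\{y,y'\}$, and hence no two vertices of the cycle.

Suppose $u'$ is adjacent to all of $K$ and none of $I$. Then $y$ is the only neighbor of $u$ in $I$, so the edges between $K$ and $I$ form a matching. The vertex $y'$ lies outside $Z$. It is adjacent to neither $u$ nor $y$, and hence to no vertex of $Z$. So $Z\cup Q$ is rigid with sides $K+u'$ and $I+y'$.

Suppose $u'$ is adjacent to all of $Z$. Then $y'$ is the only non-neighbor of $u$ in $I$, so the non-edges between $K$ and $I$ form a matching. The vertex $y$ lies outside $Z$, and is adjacent to all of $K$ and none of $I$. So $Z\cup Q$ is rigid with sides $K+u'$ and $I+y$. ∎

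### 8.2 The criterion

**Theorem 8.2.** *Let $G\ne H$ be at distance $\delta$. There is no $G$–$H$ path of length $\delta+1$ if and only if $(G,H)$ is rigid.*

*Proof.* Suppose there is no such path, and take a geodesic. None of its edges lies on a triangle, since the third vertex could be inserted. If the support of a switch is not rigid, then it is a knot, or becomes one on adding a distinguishing vertex. In either case the switch lies on one of the triangles described in Section 2.

So every switch on the geodesic has rigid support, and is a relabeling inside one maximal rigid set. By Lemma 8.1 it maps each maximal rigid set to itself. All realizations on the geodesic thus have the same maximal rigid sets and differ only inside them. Hence $(G,H)$ is rigid.

Conversely, let $(G,H)$ be rigid. Call a switch *internal* if its support lies in a maximal rigid set $Z$ of $G$. The realization graph containing $G[Z]$ is a transposition graph or $K_{6,6}-6K_2$ [5, Examples 2 and 3], and so is bipartite. All $G$–$H$ walks made of internal switches therefore have the same parity. It suffices to prove that a $G$–$H$ walk of length $m\le\delta+1$ uses only internal switches.

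Note first that $H[Z]$ has the same degrees as $G[Z]$, so it arises from $G[Z]$ by switches inside $Z$. Thus, if $Z$ has sides, every pair of $G\triangle H$ in $Z$ joins the two sides.

**The surface of the walk.** We glue the switches together, in the manner of a van Kampen diagram. Take a quadrilateral for each switch, with corners labeled by its support and edges labeled by the pairs it toggles. For each pair, glue the edge of its first toggle to that of its second, the third to the fourth, and so on, respecting corner labels. This gives a compact surface $\Sigma$, possibly disconnected. Its boundary edges correspond to the pairs of $G\triangle H$.

The two edges at a corner are an insertion and a deletion, and so are two glued edges. Hence the two boundary edges at a boundary vertex are an insertion and a deletion. A boundary edge is an insertion exactly when its pair lies in $H\setminus G$. The boundary circles therefore partition $G\triangle H$ into alternating closed trails, and their number $b$ is at most the number $\gamma$ of **C3**.

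Put $h=|G\triangle H|$, and let $i$ count the interior vertices. Then $\Sigma$ has $h+i$ vertices, $2m+h/2$ edges and $m$ faces, so $m=h/2+i-\chi(\Sigma)$. Summing over components and using **C3**,
$$m-\delta=(\gamma-b)+\sum_j\,(b_j+i_j-\chi_j).$$

For a closed component, the summand equals its number of faces. This is at least two, because the four edges of a quadrilateral have different labels. For a component with boundary, $\chi_j\le2-b_j$, so the summand is at least $2(b_j-1)+i_j$. As $m-\delta\le1$, every component has exactly one boundary circle, and $i\le1$. If $i=1$, the component containing the interior vertex has $\chi_j=1$ and is a disk.

**The interior vertex.** The labels on one boundary circle lie in a single maximal rigid set. So all switches are internal unless there is an interior vertex whose label $z$ lies outside the maximal rigid set $Z$ carrying the boundary of its disk. Suppose there is.

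The graph of a disk tiled by quadrilaterals is bipartite. So the neighbors of the interior vertex are at even distances from one another along the boundary. If $Z$ has sides, their labels therefore lie in one side. The earliest switch having the interior vertex as a corner deletes $zp$ and inserts $zq$, for two such labels $p,q$. All earlier switches are internal and touch neither pair. Thus $z$ distinguishes $p$ and $q$ in $G$, contrary to the rigidity of $Z$. ∎

*Proof of Theorem 1.1.* A geodesic has length $\delta$, and no path has length outside $[\delta,N-1]$. In the bipartite case all lengths have the parity of $\delta$. Theorem 7.1 supplies all the asserted lengths from $\delta+2$ upward, and Theorem 8.2 decides $\delta+1$. ∎

## 9. What follows

### 9.1 Cycles of every length

The first corollary answers the pancyclicity question of [3, Section 12.2], with a prescribed edge or vertex on the cycle.

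**Corollary 9.1.** *If $\mathcal G(d)$ is bipartite, every edge lies on cycles of all even lengths from $4$ to $N$. Otherwise every edge lies on cycles of all lengths from $4$ to $N$, and every vertex lies on cycles of all lengths from $3$ to $N$.*

*Proof.* Apply Theorem 1.1 to the ends of the edge. The triangles come from **C1**. ∎

### 9.2 Panconnected realization graphs

**Corollary 9.2.** *For $N\ge3$ the following are equivalent: $\mathcal G(d)$ is panconnected; every edge of $\mathcal G(d)$ lies on a triangle; no realization of $d$ has a rigid set.*

*Proof.* The first condition implies the second. By Theorem 8.2, a switch inside a rigid set lies on no triangle, so the second implies the third. Under the third no pair is rigid. Theorem 8.2 then shows that $\mathcal G(d)$ is not bipartite, and Theorem 1.1(c) applies to every pair. ∎

The interchange graph of a class of zero-one matrices with fixed margins is a realization graph [2]. Theorem 1.1 and both corollaries therefore apply to Brualdi's interchange graphs, for all margins.
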